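\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\GL}{GL}
\newcommand{\SL}{SL}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[An elementary proof of the Pappas--Rapoport conjecture]{An elementary proof of the Pappas--Rapoport conjecture \\ on nilpotent matrices}
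\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pappas and Rapoport conjectured that the equations $A^e=0$ and $\det(\lambda-A)=\lambda^n$ define a reduced scheme of $n\times n$ matrices over every field. Muthiah, Weekes, and Yacobi deduced this from the Frobenius splitting of Schubert varieties in the affine Grassmannian. We give a short, self-contained proof that uses no Schubert varieties and no Lie theory. We write down a Frobenius splitting of a polynomial ring, and we derive the properties required of it from one congruence for the determinant of a matrix of power series.
\end{abstract}

\maketitle

\section{Introduction}

The local models of Rapoport and Zink (\cite{Rapoport-Zink}) describe the singularities of integral models of Shimura varieties in terms of linear algebra. Whether such a model is flat often comes down to whether some explicit matrix equations generate a radical ideal. For the standard model for $\GL_d$ attached to a totally ramified extension, Pappas and Rapoport (\cite{Pappas-Rapoport}) were led to the scheme
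\begin{align}
  \label{eq:N-n-e}
  \cN_{n,e} = \left\{ A \in \Mat_{n\times n} \mid A^e = 0, \ \det(\lambda - A) = \lambda^n \right\}.
\end{align}
They conjectured that it is reduced over every field (\cite[Conjecture 5.8]{Pappas-Rapoport}). They also showed that this implies flatness of the standard model whenever the integers $r_\phi$ defining the model differ by at most $1$ (\cite[Corollary 5.9]{Pappas-Rapoport}). The conjecture is now a theorem, and the purpose of this note is to give a simpler proof of it (Theorem \ref{thm:main}).

\subsection{Earlier work}

Weyman (\cite{Weyman}) settled the case of characteristic zero, as well as the case $e=2$ in any characteristic. The case $e=n$ is the classical fact that the nilpotent cone is reduced. For a recent elementary study of that cone in positive characteristic, see Jeffries, Pandey, and Singh (\cite{Jeffries-Pandey-Singh}).

The full conjecture was proved by Muthiah, Weekes, and Yacobi (\cite{Muthiah-Weekes-Yacobi}). The second of their two arguments (\cite[\S 3.1]{Muthiah-Weekes-Yacobi}) is the simplest earlier proof that we know. It realizes $\cN_{n,e}$ as an intersection of two schemes of matrix polynomials. These are identified with open subsets of Schubert varieties in the affine Grassmannian, by means of a reducedness theorem of Kamnitzer, Muthiah, and Weekes (\cite{Kamnitzer-Muthiah-Weekes}) and a diagram automorphism. The intersection is then reduced because Schubert varieties for the Kac--Moody group $\widehat{\SL_n}$ are compatibly Frobenius split (\cite{Mathieu}, see also \cite{Faltings}).

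\subsection{Our approach}

We keep the description of $\cN_{n,e}$ as an intersection, but we need none of the results just listed, not even the reducedness of the nilpotent cone. Apart from basic algebra, we use only the Cayley--Hamilton theorem and the fact that a reduced algebra over a perfect field stays reduced under field extension.

Consider the affine space of monic $n\times n$ matrix polynomials $B$ of degree $n-1$ in a variable $t$. The nilpotent cone embeds in it by $A\mapsto \adj(t-A)$, and $\cN_{n,e}$ is the intersection of the image with the linear subspace $B\equiv 0 \bmod t^{n-e}$. To any square matrix $M$ of power series we attach a product of determinantal expressions $f_r(M)$, which is adapted to the condition $M\equiv 0 \bmod t^r$ (Proposition \ref{prop:congruence}). The polynomial $f_{n-1}(B)$ gives a Frobenius splitting compatible with the linear subspace.

The same congruence also handles the nilpotent cone. After inverting one coordinate $b$, a step of Gaussian elimination turns $B$ into a matrix $C$ of size $n-1$. The nilpotent cone becomes the locus $C\equiv 0 \bmod t^n$, and
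\[
  f_{n-1}(B) = b\, f_n(C).
\]
This identity and the congruence are what replace the theory of Schubert varieties.

Several ingredients are borrowed. The intersection is that of \cite[\S 3.1]{Muthiah-Weekes-Yacobi}, the embedding goes back to Lusztig (\cite{Lusztig}), and G\"ortz (\cite{Gortz}) had earlier applied compatibly split intersections to local models. Frobenius splitting is due to Mehta and Ramanathan (\cite{Mehta-Ramanathan}), and we test compatibility in the manner of Fedder (\cite{Fedder}). Mehta and van der Kallen (\cite{Mehta-van-der-Kallen}) used products of leading principal minors to split the (reduced) nilpotent orbit closures, and $f_r$ is modelled on their formula. Treating one antidiagonal at a time is a familiar device: compare the residual normal crossings of \cite{Lakshmibai-Mehta-Parameswaran} and the initial term computations in \cite{Knutson,Jeffries-Pandey-Singh}.

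\section{Preliminaries}

Rings are commutative, and $p$ is a prime. We identify a scalar with the corresponding scalar matrix. For a square matrix $X$, let $\Delta_i(X)$ be the determinant of its upper left $i\times i$ block, with $\Delta_0(X)=1$.

\subsection{The trace map}

If $I$ is an ideal in an $\FF_p$-algebra, let $I^{[p]}$ be the ideal generated by the $p$-th powers of its elements. Every $g\in\FF_p[x_1,\dots,x_v]$ can be written uniquely as $\sum_\mu g_\mu^p\,\mu$, where the $g_\mu$ are polynomials and $\mu$ runs over the monomials with all exponents less than $p$. Define $\Tr(g)$ to be $g_\mu$ for $\mu=(x_1\cdots x_v)^{p-1}$ (cf.~\cite[\S 1.3]{Brion-Kumar}, \cite{Knutson}). It is immediate that $\Tr$ is additive, and that
\begin{align}
  \label{eq:trace}
  \Tr(h^pg)=h\Tr(g), \qquad \Tr\big(I^{[p]}\big)\subseteq I
\end{align}
for all polynomials $g,h$ and all ideals $I$.

\subsection{A congruence for determinants}

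Let $R$ be an $\FF_p$-algebra, and let $M=M_0+M_1t+\cdots$ be an $m\times m$ matrix over $R[[t]]$, where $m\geq 1$. Write
\[
  \det M=\sum_{s\geq 0} d_s(M)\,t^s, \qquad \Delta(M_a)=\Delta_1(M_a)\cdots\Delta_{m-1}(M_a).
\]
For $r\geq 0$, let $J_r(M)\subseteq R$ be the ideal generated by the $rm^2$ entries of $M_0,\dots,M_{r-1}$, and let $\Pi_r(M)$ be the product of these entries. Finally, set
\begin{align}
  \label{eq:f-r}
  f_r(M)=\Delta(M_0)\, d_0(M)\,d_1(M)\cdots d_{rm-1}(M).
\end{align}

\begin{Proposition}
  \label{prop:congruence}
  For all $r\geq 0$, we have
  \[
    f_r(M)^{p-1}\equiv\big(\Pi_r(M)\,\Delta(M_r)\big)^{p-1} \mod J_r(M)^{[p]}.
  \]
\end{Proposition}

\begin{proof}
We use the following evident rule. If $g\equiv h$ modulo $(x_1,\dots,x_v)$, then
\begin{align}
  \label{eq:rule}
  (x_1\cdots x_v\, g)^{p-1}\equiv(x_1\cdots x_v\, h)^{p-1} \mod (x_1^p,\dots,x_v^p).
\end{align}

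The case $r=0$ is trivial. Consider $r=1$. For $1\leq \ell\leq 2m-1$, let $y_\ell$ be the product of the entries $(M_0)_{ij}$ with $i+j=\ell+1$, and let $K_\ell$ be the ideal generated by the entries with $i+j\leq\ell$. If $\ell<m$, then modulo $K_\ell$ the upper left $\ell\times\ell$ block of $M_0$ vanishes above its antidiagonal. Hence
\begin{align}
  \label{eq:first-half}
  \Delta_\ell(M_0)\equiv\pm y_\ell \mod K_\ell .
\end{align}
Now let $\ell=m+s$ with $0\leq s<m$, and work modulo $K_{m+s}$. The first $s$ rows and the first $s$ columns of $M_0$ vanish. The remaining block $Y$, of size $m-s$, vanishes above its antidiagonal, so $\det Y=\pm y_{m+s}$. We can compute $d_s(M)$ by dividing the first $s$ rows of $M$ by $t$, setting $t=0$, and taking the determinant. The resulting matrix is block upper triangular, and its diagonal blocks are the upper left $s\times s$ block of $M_1$ and $Y$. Hence
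\begin{align}
  \label{eq:second-half}
  d_s(M)\equiv\pm y_{m+s}\,\Delta_s(M_1) \mod K_{m+s}.
\end{align}

The left sides of \eqref{eq:first-half} and \eqref{eq:second-half} are the $2m-1$ factors of $f_1(M)$. Replace them by the right sides, in the order $\ell=1,\dots,2m-1$. When we reach the $\ell$-th factor, the earlier ones have supplied $y_1\cdots y_{\ell-1}$, which is the product of the generators of $K_\ell$. So by \eqref{eq:rule}, no replacement changes the $(p-1)$-st power of the product modulo $J_1(M)^{[p]}$. Since $y_1\cdots y_{2m-1}=\Pi_1(M)$ and $(\pm1)^{p-1}=1$ in $R$, the case $r=1$ follows.

For $r>1$, put $M'=M_1+M_2t+\cdots$. Modulo $J_1(M)$ we have $M\equiv tM'$, and so $d_{m+s}(M)\equiv d_s(M')$ for all $s\geq0$. The case $r=1$ and \eqref{eq:rule} give
\[
  f_r(M)^{p-1}\equiv\big(\Pi_1(M)\,\Delta(M_1)\,d_m(M)\cdots d_{rm-1}(M)\big)^{p-1}\equiv\big(\Pi_1(M)\,f_{r-1}(M')\big)^{p-1}
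\]
modulo $J_1(M)^{[p]}$. We conclude by induction on $r$.
\end{proof}

We call $M=M_0+\cdots+M_{r-1}t^{r-1}+t^r$ \emph{generic monic of degree $r$} if the entries of $M_0,\dots,M_{r-1}$ are independent variables and $R$ is the polynomial ring over $\FF_p$ in these variables.

\begin{Corollary}
  \label{cor:splitting}
  \leavevmode
  \begin{enumerate}
  \item[(a)] For all $M$ and $r$, we have $f_r(M)^{p-1}J_r(M)\subseteq J_r(M)^{[p]}$.
  \item[(b)] If $M$ is generic monic of degree $r$, then $\Tr\big(f_r(M)^{p-1}g^p\big)=g$ for all $g\in R$.
  \end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) holds because each generator of $J_r(M)$ divides $\Pi_r(M)$. In (b) we have $\Delta(M_r)=1$, and $\Pi_r(M)$ is the product of all the variables. So the monomial $\Pi_r(M)^{p-1}$ has coefficient $1$ in $f_r(M)^{p-1}$. No proper multiple of this monomial occurs, because $f_r(M)$ is homogeneous when the entries of $M_a$ are given degree $r-a>0$. Thus $\Tr(f_r(M)^{p-1})=1$, and (b) follows from \eqref{eq:trace}.
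\end{proof}

\section{The main proof}

Let $n\geq 2$. Until Theorem \ref{thm:main} we work over $\FF_p$. Let
\[
  B=B_0+B_1t+\cdots+B_{n-2}t^{n-2}+t^{n-1}
\]
be generic monic of size $n$ and degree $n-1$, and let $S$ be the polynomial ring in the entries of $B_0,\dots,B_{n-2}$. Put
\[
  A=B_{n-2}, \qquad b=(B_0)_{11}, \qquad f=f_{n-1}(B),
\]
and define an additive map $\phi:S\rightarrow S$ by $\phi(g)=\Tr(f^{p-1}g)$.

Let $I\subseteq S$ be the ideal obtained by equating coefficients of powers of $t$ in
\begin{align}
  \label{eq:I}
  (t-A)B=t^n, \qquad \det(t-A)=t^n.
\end{align}
The first equation says that $B_a=A^{n-1-a}$ for $0\leq a\leq n-2$ and that $A^n=0$. By Cayley--Hamilton, $A^n=0$ already follows from the second equation. Therefore $S/I=\FF_p[A]/\fc$, where $\FF_p[A]$ is the polynomial ring in the entries of $A$, and $\fc$ is generated by the non-leading coefficients of $\det(t-A)$. In this ring $B_0,\dots,B_{n-e-1}$ become $A^{n-1},\dots,A^e$, so for $1\leq e\leq n$ we have
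\begin{align}
  \label{eq:intersection}
  \cN_{n,e}\cong\Spec S/\big(I+J_{n-e}(B)\big).
\end{align}

Our aim is to show that $\phi$ preserves $I$. The first step allows us to invert $b$. It is known (see the proof of \cite[Theorem 1.1]{Jeffries-Pandey-Singh}), but it also follows quickly from Corollary \ref{cor:splitting}.

\begin{Proposition}
  \label{prop:nonzerodivisor}
  The element $b$ is not a zero divisor in $S/I$.
\end{Proposition}

\begin{proof}
Multiplying the first equation of \eqref{eq:I} on the left by the adjugate $\adj(t-A)$ shows that $B=\adj(t-A)$ over $S/I$. So $b$ equals the lower right minor of $-A$ of size $n-1$ in $S/I$. Let $M$ be $t-A$ with the order of both its rows and its columns reversed. Then $M$ is generic monic of degree $1$ over $\FF_p[A]$, the minor in question is $\delta=\Delta_{n-1}(M_0)$, and $\fc=(d_0(M),\dots,d_{n-1}(M))$.

Suppose that $g\in\FF_p[A]$ and $\delta g\in\fc$. Then $f_1(M)^{p-1}g^p$ is a multiple of $\big(d_0(M)\cdots d_{n-1}(M)\big)^{p-1}\delta g$, so it lies in $\fc^{[p]}$. Applying the trace map of $\FF_p[A]$, we get $g\in\fc$ by Corollary \ref{cor:splitting}(b) and \eqref{eq:trace}.
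\end{proof}

Write $S_b=S[b^{-1}]$. The upper left entry $\beta$ of $B$ has constant term $b$, so it is a unit in $S_b[[t]]$. Clear the other entries of the first column and first row of $B$ by subtracting multiples of the first row and first column. Then multiply on the left by $\diag(\beta^{-1},\beta,1,\dots,1)$. This yields a factorization
\begin{align}
  \label{eq:gauss}
  B=U\begin{pmatrix}1&0\\0&C\end{pmatrix}V, \qquad U,V\in\SL_n(S_b[[t]]),
\end{align}
where $C$ has size $n-1$. None of these operations changes $\Delta_i$ for $i\geq 2$. Hence $\Delta_i(C)=\Delta_{i+1}(B)$ for $1\leq i\leq n-1$. In particular, $\det C=\det B$ and $\Delta(B_0)=b\,\Delta(C_0)$. Both $f_{n-1}(B)$ and $f_n(C)$ involve exactly the first $n(n-1)$ coefficients of this common determinant, so
\begin{align}
  \label{eq:two-readings}
  f=b\,f_n(C).
\end{align}

\begin{Proposition}
  \label{prop:local-equations}
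  We have $IS_b=J_n(C)$.
\end{Proposition}

\begin{proof}
It suffices to show that over any quotient ring $R$ of $S_b$, the equations \eqref{eq:I} hold if and only if $t^n$ divides $C$. Note that $t$ is not a zero divisor in $R[[t]]$.

Assume \eqref{eq:I}, and put $P=V(t-A)U$. Then $P\diag(1,C)=t^n$ and $\det P=t^n$. So the first column of $P$ is $(t^n,0,\dots,0)^{T}$, and the lower right block $P'$ of $P$ satisfies $P'C=t^n$. Expanding $\det P$ along the first column gives $\det P'=1$. Hence $C=t^n(P')^{-1}$ is divisible by $t^n$.

Conversely, assume $C=t^nC'$. Then $\det B=t^{n(n-1)}\det C'$. As $\det B$ is a monic polynomial of degree $n(n-1)$, we get $\det C'=1$. The matrix
\[
  Q=V^{-1}\begin{pmatrix}t^n&0\\0&(C')^{-1}\end{pmatrix}U^{-1}
\]
over $R[[t]]$ therefore satisfies $QB=t^n$ and $\det Q=t^n$. Its entries are polynomials, since $t^{n(n-1)}Q=QB\adj(B)=t^n\adj(B)$. Because $B$ is monic of degree $n-1$, comparing top coefficients in $QB=t^n$ gives $Q=t-B_{n-2}=t-A$. This proves \eqref{eq:I}.
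\end{proof}

\begin{Proposition}
  \label{prop:compatible}
  We have $\phi(I)\subseteq I$, and $\phi(J_r(B))\subseteq J_r(B)$ for $0\leq r\leq n-1$.
\end{Proposition}

\begin{proof}
Since $f_r(B)$ divides $f$, the second claim follows from Corollary \ref{cor:splitting}(a) and \eqref{eq:trace}.

For the first, let $g\in I$. By \eqref{eq:two-readings}, Proposition \ref{prop:local-equations}, and Corollary \ref{cor:splitting}(a) applied to $C$, we have
\[
  f^{p-1}g\in f_n(C)^{p-1}J_n(C)\subseteq J_n(C)^{[p]}=I^{[p]}S_b .
\]
So $b^{pN}f^{p-1}g\in I^{[p]}$ for some $N\geq 0$. Applying $\Tr$ gives $b^N\phi(g)\in I$, and then $\phi(g)\in I$ by Proposition \ref{prop:nonzerodivisor}.
\end{proof}

\begin{Theorem}
  \label{thm:main}
  Let $\kk$ be any field, and let $1\leq e\leq n$. Then the $\kk$-scheme $\cN_{n,e}$ is reduced.
\end{Theorem}

\begin{proof}
Since $\cN_{1,1}=\Spec\kk$, we may assume $n\geq 2$. A reduced algebra over a perfect field remains reduced after any field extension (\cite[Ch.~V, \S 15]{Bourbaki}), so it is enough to treat $\kk=\FF_p$ and $\kk=\QQ$.

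Let $\kk=\FF_p$. By Proposition \ref{prop:compatible}, the map $\phi$ preserves the ideal $K=I+J_{n-e}(B)$. If $g^p\in K$, then $g=\phi(g^p)\in K$ by Corollary \ref{cor:splitting}(b). Thus $K$ is radical, and $\cN_{n,e}$ is reduced by \eqref{eq:intersection}.

For $\kk=\QQ$, let $T$ be the ring defined over $\ZZ$ by the equations \eqref{eq:N-n-e}. It is graded, and each graded piece is a finitely generated abelian group. Any nilpotent element of $T\otimes\QQ$ has a nonzero integer multiple that is the image of a nilpotent element $g\in T$. We have just shown that $T/pT$ is reduced, so $g\in pT$ for every prime $p$. In a finitely generated abelian group, an element divisible by every prime is torsion. Applying this to the homogeneous components of $g$, we see that $g$ vanishes in $T\otimes\QQ$.
\end{proof}

\end{document}
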